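\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\title[Competing packs and the maximum sustainable yield]{Predator-prey models with competition:\\ the optimal population and the maximum sustainable yield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the model of Berestycki and Zilio, in which packs of predators hunt the same prey and compete with one another, and we determine the largest population of predators that it can support. The packs have the same mortality and predation rate but may have different mobilities. In every smooth planar habitat, the supremum of the total population over all stationary solutions is the population that an optimal harvest of the prey would feed. This gives the exact condition under which competition can benefit the predators, and the exact size of the benefit. In a rectangle two packs suffice. More generally, we show that every prey density which lies above the break-even level of the predators and has a positive yield is a limit of stationary solutions.
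\end{abstract}

\maketitle

\section{Introduction}

A predator that is left to itself tends to overexploit its prey. It multiplies until the prey is so scarce that births just balance deaths, even when a larger stock of prey would feed many more predators. Berestycki and Zilio \cite{BZ1,BZeco} discovered that hostility between packs can mitigate this effect. We ask how far it can go.

Let $\Omega$ be a smooth bounded connected habitat, $u$ the density of the prey and $w_1,\dots,w_N$ the densities of the packs. We study the non negative solutions of the stationary system of \cite{BZ1},
\begin{equation}\label{model}
\begin{cases}
-d_i\Delta w_i=\big(-\omega+ku-\sum_{j\ne i}\beta_{ij}w_j\big)w_i&\text{in }\Omega,\\
-D\Delta u=\big(\lambda-\mu u-k\sum_iw_i\big)u&\text{in }\Omega,\\
\partial_\nu w_i=\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Some of the parameters describe the two species, and are fixed positive numbers:
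\begin{itemize}
\item $D$, $\lambda$ and $\mu$ are the mobility, growth rate and saturation of the prey;
\item $\omega$ and $k$ are the mortality and predation rate, common to all the packs. We assume $\lambda k>\mu\omega$, without which no predator survives.
\end{itemize}
The others describe the social organization of the predators, and are free:
\begin{itemize}
\item $N$ is the number of packs and $d_i>0$ is the mobility of the $i$-th pack;
\item $\beta_{ij}=\beta_{ji}>0$ is the rate of competition between two packs, written $\beta a_{ij}$ in \cite{BZ1}.
\end{itemize}
The quantity of interest is the total population
\[
P=\int_\Omega W,\qquad W=\sum_iw_i.
\]
A single pack brings the prey down to the break-even level $\omega/k$ and has population $P_1=|\Omega|(\lambda k-\mu\omega)/k^2$. A manager who kept the prey at a level $s\ge\omega/k$, and fed the whole surplus $s(\lambda-\mu s)$ to the predators, could maintain at best
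\[
P^*=\frac{|\Omega|}{\omega}\max_{s\ge\omega/k}s(\lambda-\mu s)=
\begin{cases}
\dfrac{\lambda^2|\Omega|}{4\mu\omega}&\text{if }\lambda k>2\mu\omega,\\[2mm]
P_1&\text{if }\lambda k\le2\mu\omega.
\end{cases}
\]
In the first case $P^*>P_1$, and the surplus $\lambda^2/(4\mu)$ is the classical maximum sustainable yield \cite{MSY}.

The problem of maximizing $P$ was posed in \cite[Sections 6 and 7]{BZ1}, for coefficients in a fixed compact range. It is shown there that in intervals and rectangles, for $\mu$ small, two identical and strongly competing packs do better than one. The optimal value is not estimated, and other domains are left open. The paper \cite{BZeco} explores the question numerically, and \cite{BZ3} shows that identical packs have only constant states when they are too many or compete too weakly. A related line of work prescribes a region from which predators are excluded \cite{DuShi}. Berestycki, Fagan and Safsten \cite{BFS} found that such a region can increase the number of predators; see also \cite{Geom}. In \eqref{model} nothing is prescribed: the habitat is homogeneous, and any refuge for the prey must be produced by the packs themselves.

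Our main result is that competition can do as well as the manager.

\begin{theorem*}[see Theorems \ref{thm opt} and \ref{thm two}]
Let $\Omega\subset\R^2$ be any smooth bounded domain. The supremum of $P$ over all $N$, $d_i$, $\beta_{ij}$ and all solutions of \eqref{model} equals $P^*$. In particular, competition can increase the total population if and only if $\lambda k>2\mu\omega$. If $\Omega$ is a rectangle, the same supremum is obtained with $N=2$.
\end{theorem*}

The gain $P^*/P_1$ is unbounded as $\mu\to0$. It does not depend on the shape of the habitat or on the mobility of the prey. No pack achieves it by restraint, since all of them hunt at the same rate. The theorem is a special case of a more general fact: the packs can carry out any sustainable harvest, with arbitrarily small losses from fighting.

\begin{theorem*}[see Theorem \ref{thm real}]
Let $\Omega\subset\R^2$ be a smooth bounded domain, and let $v\in C^2(\overline\Omega)$ satisfy $\partial_\nu v=0$,
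\[
v>\frac\omega k\quad\text{and}\quad f:=D\Delta v+v(\lambda-\mu v)>0\quad\text{in }\overline\Omega.
\]
There is a sequence of systems \eqref{model} with positive solutions such that $u\to v$ in $L^p(\Omega)$ for all $p<\infty$ and $W\rightharpoonup f/\omega$ as measures.
\end{theorem*}

The solutions have two kinds of packs. The \emph{sedentary} packs contain almost all the predators and live in very small territories, inside which the prey is close to $\omega/k$. The \emph{mobile} packs are rare and range over the whole habitat, and their hostility keeps the sedentary packs confined. The prey stays close to $v$ on most of $\Omega$ and reaches the territories by diffusion. This is the regime of the ``strange term'' of Cioranescu and Murat \cite{CM}, with holes that are part of the unknown.

The main difficulty is to hold the territories in place. The system is not variational, so the forces on many territories in an arbitrary domain cannot be balanced by minimizing a reduced energy, as is often done for spike solutions (see \cite{WW} for that theory). We cancel these forces instead by adjusting the rates $\beta_{ij}$, in the spirit of the unbalancing parameters of Kapouleas \cite{Kap}. Symmetric rates might be expected to produce only internal forces, which cannot move a group of territories as a whole. We show that two territories of different sizes violate the law of action and reaction, and that a suitable cluster of six can therefore withstand any small force and torque.

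Both the dimension and the presence of sedentary packs are essential. If $\lambda k>2\mu\omega$, the value $P^*$ cannot be approached in an interval, nor with mobilities bounded from below (Proposition \ref{prp nec}). Thus our results do not settle the problem of \cite{BZ1} for identical packs. We also leave open the stability of our solutions and the case of general domains in dimension three or more.

\subsection*{Structure of the paper} Section \ref{sec basic} contains the upper bound. In Section \ref{sec limit} we study the equation for the shape of one territory, and in Section \ref{sec cluster} we build the cluster. Section \ref{sec exist} constructs the solutions of \eqref{model}. In Section \ref{sec opt} we return to the optimal population.\hfill$\blacksquare$

\section{Basic properties of the solutions}\label{sec basic}

In this section $\Omega\subset\R^n$, with $n$ arbitrary. Consider a solution with $P>0$. By the maximum principle $0<u\le\lambda/\mu$, and each $w_i$ is positive or identically zero. Let $F=\sum_{i\ne j}\beta_{ij}\int_\Omega w_iw_j$ be the loss due to fighting. Integrating the equations, we find
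\begin{equation}\label{budget}
\omega P+F=k\int_\Omega uW=\int_\Omega u(\lambda-\mu u).
\end{equation}

\begin{proposition}\label{prp upper}
Every solution of \eqref{model} satisfies $P\le P^*$. The inequality is strict if $\lambda k>2\mu\omega$.
\end{proposition}

\begin{proof}
We may assume $P>0$. Let $\bar u$ be the mean of $u$. Dividing the equation of the prey by $u$ and integrating gives
\[
kP=|\Omega|(\lambda-\mu\bar u)+D\int_\Omega|\nabla\log u|^2.
\]
Together with \eqref{budget} and Jensen's inequality, this yields
\[
\frac\omega k(\lambda-\mu\bar u)\le\frac{\omega P}{|\Omega|}\le\bar u(\lambda-\mu\bar u).
\]
Hence $\lambda-\mu\bar u>0$ and $\bar u\ge\omega/k$, so that $P\le P^*$. In case of equality $u$ is constant and $F=0$. Then \eqref{budget} gives $u=\omega/k$ and $P=P_1$.
\end{proof}

\begin{proposition}\label{prp nec}
Let $\lambda k>2\mu\omega$. If $n=1$, or if all the $d_i$ are bounded from below by a fixed $d>0$, the supremum of $P$ is strictly less than $P^*$.
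\end{proposition}

\begin{proof}
Suppose that $P\to P^*$ along a sequence. By \eqref{budget}, $u\to\lambda/(2\mu)$ in $L^2$ and $F=\int(ku-\omega)W\to0$. If $n=1$, then $u''$ is bounded in $L^1$. If $d_i\ge d$, then $-\Delta w_i\le k\lambda w_i/(\mu d)$, so that $\|w_i\|_\infty\le C\|w_i\|_1$; thus $W$ and $\Delta u$ are bounded. In both cases $u$ converges uniformly. Therefore $F\to(k\lambda/(2\mu)-\omega)P^*>0$, a contradiction.
\end{proof}

From now on $n=2$. Replacing $(u,w_i,\lambda,\mu,\beta_{ij})$ by $(ku,kw_i/D,\lambda/D,\mu/(kD),D\beta_{ij}/k)$, we assume in the proofs that $k=D=1$.

\section{The shape of a territory: a limit problem}\label{sec limit}

We use the notation
\[
\ell(y)=\log(2+|y|),\qquad X=L^2(\R^2,e^{2|y|}dy),\qquad
\Phi[\varphi]=\frac1{2\pi}\log|\cdot|*\varphi .
\]
Splitting the convolution at $|y'|=|y|/2$ gives
\begin{equation}\label{Phi}
\Big|\Phi[\varphi](y)-\frac{\ell(y)}{2\pi}\int\varphi\Big|\le\frac{C}{1+|y|}\,\|\varphi/\ell\|_X .
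\end{equation}
Since $\Delta\Phi[\varphi]=\varphi$, bounded subsets of $X$ are mapped to locally equicontinuous families. Let $Y$ be the Banach space of continuous functions $V$ with $\sup|V|/\ell<\infty$.

The \emph{ground state} of $-\kappa\Delta+V$, in $\R^2$ or in a bounded domain with Neumann conditions, is the pair $(\varphi,E)$ formed by the positive eigenfunction of integral one, extended by zero, and the lowest eigenvalue. Here $\kappa>0$ is fixed.

\begin{lemma}\label{lem gs}
\emph{(i)} Let each $\mathcal O_n$ be $\R^2$ or a bounded Lipschitz domain containing $B_n$. Let $V_n\in C(\overline{\mathcal O_n})$ satisfy $V_n\ge c\ell-C$, with $c>0$, and $V_n\to V$ locally uniformly. Then the ground states for $V_n$ in $\mathcal O_n$ converge in $X\times\R$ to the ground state for $V$ in $\R^2$.

\emph{(ii)} The ground state in $\R^2$ is a $C^1$ map from $\{V\in Y:\liminf_{|y|\to\infty}V/\ell>0\}$ to $X\times\R$.
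\end{lemma}

\begin{proof}
Suppose that $-\kappa\Delta\phi+V\phi=g$, with $V\ge c\ell-C$. Testing with $e^{2\rho}\phi$, where $\rho=a\min(|y|,t)$, we get
\[
\kappa\int|\nabla(e^\rho\phi)|^2+\int(V-\kappa|\nabla\rho|^2)e^{2\rho}\phi^2=\int e^{2\rho}g\phi .
\]
Letting $t\to\infty$ gives Agmon's estimate \cite{Ag}: for every $a>0$,
\begin{equation}\label{agmon}
\|e^{a|y|}\phi\|_{H^1}\le C_a\big(\|e^{a|y|}g\|_2+\|\phi\|_2\big),
\end{equation}
with a constant that does not depend on the domain.

(i) Test functions with compact support show that $\limsup E_n\le E$. By \eqref{agmon}, the eigenfunctions normalized in $L^2$ are relatively compact in $X$. Any limit is a non negative eigenfunction for $V$, hence a multiple of the ground state.

(ii) Let $\mathcal H$ be the space with squared norm $\int|\nabla\phi|^2+\ell\phi^2$, which is compactly embedded in $L^2$. For $K$ large, $e^{|y|}(-\kappa\Delta+V+K)e^{-|y|}$ is coercive on $\mathcal H$. Thus $-\kappa\Delta+V-E$ is a Fredholm operator of index zero from $e^{-|y|}\mathcal H$ to $e^{-|y|}\mathcal H'$. Its kernel is spanned by $\varphi$, which is not in its range. So the implicit function theorem applies to the equations $(-\kappa\Delta+V-E)\varphi=0$, $\int\varphi=1$. The eigenvalue it produces is the lowest one, because the first two eigenvalues are continuous in $V$.
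\end{proof}

A territory will have the shape given by the next lemma. The equation resembles the planar Schr\"odinger--Newton equation, but the source of the potential is $Q$ rather than $Q^2$, and this destroys the variational structure. We adapt the shooting argument of \cite{CSV} and the approach to nondegeneracy of \cite{Len,BCV}.

\begin{lemma}\label{lem Q}
There are a positive radial function $Q$ and $E_0\in\R$ such that
\[
-\Delta Q+UQ=0,\qquad U=\Phi[Q]-E_0,\qquad\int Q=1.
\]
Moreover $Q$ and $Q'$ decay faster than any exponential, $Q'<0<U'$ for $r=|y|>0$, and $U(0)<0$.
\end{lemma}

\begin{proof}
Consider the regular solutions of
\[
(rQ')'=rUQ,\qquad(rU')'=rQ,\qquad Q(0)=1,\quad U(0)=-a.
\]
As long as $Q>0$, $U$ increases. Let $I_-$ be the set of $a$ for which $Q$ vanishes, and $I_+$ the set for which $Q'$ becomes positive while $Q>0$. Both are open. They are disjoint: at a point where $Q'>0$ we have $U>0$, and $Q$ increases from then on. Clearly $I_+$ contains the negative numbers. If $a\ge4$, then $U\le-a+r^2/4\le-1$ for $r\le3$ as long as $Q>0$, and Sturm comparison with the Bessel function $J_0$ shows that $a\in I_-$.

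Take $a$ in neither set. Then $0<Q\le1$, the solution is global and $U\to+\infty$. Comparison with $Ce^{-br}+\eps e^{br}$ gives the decay of $Q$. The function $rQ'=\int_0^rsUQ\,ds$ must tend to $0$, and $U$ is increasing. Hence $U(0)<0$, $Q'<0$ and $Q'$ decays too. The scaling $(Q,U)\mapsto(s^4Q(s\,\cdot),s^2U(s\,\cdot))$ preserves the system and allows us to take $\int Q=1$. Finally, $U-\Phi[Q]$ is radial and harmonic, hence constant.
\end{proof}

The next lemma identifies the force that an external potential $p$ exerts on a territory. It is the average of $\nabla p$ against a density which is \emph{not} the density of the pack.

\begin{lemma}\label{lem lin}
There is a positive radial function $\chi\in H^1(\R^2)$ with $\int\chi=1$, with finite exponential moments, and with $\chi\ne Q$, that has the following property. If $\phi\in X\cap H^1$, $p\in Y$ and $e\in\R$ satisfy
\begin{equation}\label{lin}
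(-\Delta+U)\phi+(\Phi[\phi]+p)Q=eQ,
\end{equation}
then $\int p\,\nabla\chi=0$. Moreover, if $p=0$, $\int\phi=0$ and $\int y\phi=0$, then $\phi=0$ and $e=0$.
\end{lemma}

\begin{proof}
Put $H=-\Delta+U$ and $\Pi=\Phi[\phi]+p-e$, so that $H\phi=-Q\Pi$. We expand in Fourier series in the angle.

\textbf{Step 1)} \emph{The modes $j\ge1$.} The operator $H$ has discrete spectrum and ground state $(Q,0)$. Hence its restriction $H_j$ to the mode $j$ is invertible on $L^2(r\,dr)$. By the maximum principle $H_j^{-1}$ has a positive kernel, not larger than that of $H_1^{-1}$. On the same mode, $-\Phi$ acts as
\[
N_j\phi(r)=\frac1{2j}\int_0^\infty\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^j\phi(s)\,s\,ds.
\]
By \eqref{agmon} and \eqref{Phi}, $A_j=Q^{1/2}N_jH_j^{-1}Q^{1/2}$ is compact on $L^2(r\,dr)$. Its kernel is positive, and for $j\ge2$ it is strictly smaller than that of $A_1$. Each Fourier coefficient of order $j$ satisfies
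\begin{equation}\label{mode}
Q^{1/2}\Pi_j=Q^{1/2}p_j+A_j(Q^{1/2}\Pi_j).
\end{equation}
Differentiating the equation of $Q$ shows that $Q^{1/2}U'$ is a positive fixed point of $A_1$. By Jentzsch's theorem \cite[Theorem V.6.6]{Sch}, a compact integral operator with positive kernel has a positive eigenfunction. Let $g^*$ be that of the adjoint $A_1^*$. Pairing with $Q^{1/2}U'$ shows that its eigenvalue is $1$. Define
\[
\chi(r)=\int_r^\infty Q^{1/2}g^*\,ds,
\]
with $g^*$ normalized so that $\int_{\R^2}\chi=1$. Pairing \eqref{mode} for $j=1$ with $g^*$ gives $\int p\,\nabla\chi=0$.

Now let $p=0$ and $g=Q^{1/2}\Pi_j$, so that $|g|\le A_j|g|$. Pairing with $g^*$ gives $g=0$ if $j\ge2$. If $j=1$, it shows that every fixed point of $A_1$ has constant sign, so these fixed points form a line. Thus the non radial part of $\phi$ is a combination of $\partial_1Q$ and $\partial_2Q$. It vanishes if $\int y\phi=0$.

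\textbf{Step 2)} \emph{The radial mode, for $p=0$.} The radial parts, still denoted $\phi$ and $\Pi$, solve
\[
(rQ^2(\phi/Q)')'=rQ^2\Pi,\qquad(r\Pi')'=r\phi.
\]
The scaling provides the solution $\phi_0=4Q+rQ'$, $\Pi_0=2U+rU'$, for which $\phi_0(0)\ne0$ and $\int\phi_0=2$. Subtract a multiple of it so that $\phi(0)=0$. If now $\Pi(0)>0$, the two equations show that $\phi/Q$ and $\Pi$ are increasing. This contradicts $\int Q^2\Pi=-\int QH\phi=0$. The case $\Pi(0)<0$ is the same. Hence $\Pi(0)=0$, and by uniqueness the original $\phi$ is a multiple of $\phi_0$. It vanishes if $\int\phi=0$, and then $e=0$.

\textbf{Step 3)} \emph{$\chi\ne Q$.} Suppose that $\chi=Q$. Any $\phi\in C_c^\infty$ solves \eqref{lin} with $e=0$ and $p=-\Phi[\phi]-H\phi/Q$. So $\int(\Phi[\phi]+H\phi/Q)\,\partial_1Q=0$ for all such $\phi$. With $S=\log Q$, this says that $H\partial_1S+\partial_1U=0$. Since $U=\Delta S+|\nabla S|^2$, it reduces to $S'(U+2S'')=0$, whence $U=-2S''$. But $U(0)=\Delta S(0)=2S''(0)$. Thus $U(0)=0$, against Lemma \ref{lem Q}.
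\end{proof}

\section{A cluster of six territories}\label{sec cluster}

Write $g_s=s^{-2}g(\cdot/s)$, and consider the ratio
\[
\varrho(t)=\int_{B_t}\chi_1*Q_2\Big/\int_{B_t}\chi_2*Q_1 .
\]
It is not constant. Otherwise the two radial probability densities would coincide, and we would have $\hat\chi(\xi)\hat Q(2\xi)=\hat\chi(2\xi)\hat Q(\xi)$. Near the origin $\hat\chi/\hat Q$ would be invariant under $\xi\mapsto\xi/2$, hence equal to $1$. By analyticity $\chi=Q$, which is false. We fix $t,t'>0$ with $\varrho(t)\ne\varrho(t')$.

Let $y_1,y_2,y_3$ be the vertices of an equilateral triangle of side $t+t'$. Let $y_4,y_5,y_6$ lie on the sides $y_1y_2$, $y_2y_3$, $y_3y_1$, each at distance $t$ from the first endpoint. We assign the size $s_i=1$ to $i\le3$ and the size $s_i=2$ to $i\ge4$. Call $\{i,j\}$ a \emph{link} if $s_i=s_j$, or if $y_i$ and $y_j$ lie on a common side. There are twelve links. Let $\Theta$ be the space of symmetric $6\times6$ matrices supported on the links, and let
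\[
\alpha_{ij}=\int_{B_{|y_i-y_j|}}\chi_{s_i}*Q_{s_j}>0 .
\]

\begin{lemma}\label{lem rigid}
If $\theta\in\Theta$ and $\displaystyle\sum_{j\ne i}\theta_{ij}\alpha_{ij}\frac{y_i-y_j}{|y_i-y_j|^2}=0$ for every $i$, then $\theta=0$.
\end{lemma}

\begin{proof}
There are twelve equations and twelve unknowns, so we may consider the transposed system. Let $n_1,\dots,n_6\in\R^2$ satisfy
\[
(\alpha_{ij}n_i-\alpha_{ji}n_j)\cdot(y_i-y_j)=0\quad\text{for every link}.
\]
Note that $\alpha_{ij}=\alpha_{ji}$ if $s_i=s_j$. If $e$ is the direction of the side $y_1y_2$, its three links give
\[
n_1\cdot e=n_2\cdot e,\qquad n_4\cdot e=\varrho(t)\,n_1\cdot e=\varrho(t')\,n_2\cdot e .
\]
So these three components vanish. The same holds on the other sides, and therefore $n_1=n_2=n_3=0$.

The links of the non degenerate triangle $y_4y_5y_6$ show that $n_4,n_5,n_6$ are the values of an infinitesimal isometry $K$ of the plane. The component of $K$ along a line is constant on that line. It therefore vanishes along each side of $y_1y_2y_3$. Hence $K$ vanishes at $y_1,y_2,y_3$, and $K=0$.
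\end{proof}

We now write the equations of the cluster as a fixed point problem. Let
\[
\mathcal C=\{\varphi\in X:\varphi\ge0,\ \textstyle\int\varphi=1\}^6\times\R^6\times\Theta ,
\]
a closed convex set, and fix a linear isomorphism $\iota:(\R^2)^6\to\Theta$. For $\xi=(\varphi,E,\theta)$ put
\begin{equation}\label{Vi}
V_i=\Phi[\varphi_i]+\sum_j\theta_{ij}\Phi[\varphi_j].
\end{equation}
Define $T\xi=(\tilde\varphi,\tilde E,\tilde\theta)$, where $(\tilde\varphi_i,\tilde E_i)$ is the ground state of $-s_i^2\Delta+V_i$ in $\R^2$ and
\begin{equation}\label{theta}
\tilde\theta=\theta+\iota\Big(\big(\textstyle\int y\varphi_i-y_i\big)_{i}\Big).
\end{equation}
By scaling, $T$ has a fixed point $\xi_*$ with $\varphi_i=Q^i:=Q_{s_i}(\cdot-y_i)$ and $\theta=0$.

We use the fixed point index for compact maps of a closed convex set, with its homotopy, product and permanence properties \cite{Am,GD}.

\begin{proposition}\label{prp index}
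The fixed point $\xi_*$ is isolated, and its index in $\mathcal C$ is $\pm1$.
\end{proposition}

\begin{proof}
By \eqref{Phi} and Lemma \ref{lem gs}, $T$ is defined, compact and $C^1$ on a neighborhood of $\xi_*$ in $X^6\times\R^6\times\Theta$. It takes its values in $\mathcal C$. By permanence and the Leray--Schauder formula, it suffices to show that $DT(\xi_*)$ has no fixed vector $(\phi,e,\theta)\ne0$.

Such a vector satisfies $\int\phi_i=0$ and $\int y\phi_i=0$. Moreover $\phi_i$ solves the translated and rescaled version of \eqref{lin}, with $p=\sum_j\theta_{ij}\Phi[Q^j]$. Lemma \ref{lem lin} and Newton's theorem for radial densities give
\[
0=\int\chi_{s_i}(y-y_i)\nabla p(y)\,dy=\sum_{j\ne i}\theta_{ij}\alpha_{ij}\frac{y_i-y_j}{2\pi|y_i-y_j|^2}.
\]
So $\theta=0$ by Lemma \ref{lem rigid}. Then $\phi=0$ and $e=0$ by Lemma \ref{lem lin}.
\end{proof}

\section{Existence of solutions with a prescribed density of prey}\label{sec exist}

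\begin{theorem}\label{thm real}
Let $\Omega\subset\R^2$ be a smooth bounded domain. Let $v\in C^2(\overline\Omega)$ satisfy $\partial_\nu v=0$, and suppose that $v>\omega/k$ and $f=D\Delta v+v(\lambda-\mu v)>0$ in $\overline\Omega$. Then there is a sequence of parameters $N$, $d_i>0$, $\beta_{ij}=\beta_{ji}>0$ and of positive solutions of \eqref{model} such that
\[
u\to v\quad\text{in }L^p(\Omega)\text{ for all }p<\infty,\qquad W\rightharpoonup f/\omega\quad\text{as measures on }\overline\Omega .
\]
\end{theorem}

We place a cluster at each point of a grid of mesh $h$. The unknowns are the slowly varying part of the prey and one variable $\xi$ per cluster. The densities, mobilities and competition rates will all be functions of these unknowns.

\subsection*{The constants and the unknowns}
Recall that $k=D=1$. Adding a small constant to $v$ shifts the Neumann spectrum of
\[
\mathcal L=-\Delta-\lambda+2\mu v .
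\]
By a diagonal argument we may therefore assume that $\mathcal L$ is invertible. Put
\[
c_0=\min(v-\omega),\qquad\Lambda=64\pi(\osc v+3)/c_0,\qquad\Gamma(\theta)=J+\Lambda(I+\theta),
\]
where $J$ is the $6\times6$ matrix of ones. Let $\mathbf 1\in\R^6$ be the vector of ones. The matrix
\[
\Gamma(0)^{1/2}=\sqrt\Lambda\,I+\tfrac16\big(\sqrt{\Lambda+6}-\sqrt\Lambda\big)J
\]
has positive entries, and $\mathbf 1$ is one of its eigenvectors. We fix a closed ball $\mathcal B\subset\mathcal C$ centered at $\xi_*$, so small that on $\mathcal B$:
\begin{itemize}
\item $\xi_*$ is the only fixed point of $T$, and $\sum_j|\theta_{ij}|\le1/2$;
\item the entries of $\Gamma(\theta)^{1/2}$ and of $\Gamma(\theta)^{-1/2}\mathbf 1$ are bounded below by a positive constant.
\end{itemize}
Since $T$ is compact, $\|\xi-T\xi\|\ge c_1>0$ on the relative boundary $\partial\mathcal B$.

Let $\eps\in(0,1)$ satisfy $2\eps\le c_0/2$, and set
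\[
\delta=\eps^2,\qquad u_0=\omega+\delta,\qquad
\mathcal R=\{R\in C^{1/4}(\overline\Omega):\|R-v\|_{C^{1/4}}\le\eps\}.
\]
We keep $\eps$ fixed and let $h\to0$. The symbols $O$ and $o$ refer to this limit. They may depend on $\eps$, but are uniform in the unknowns, the cluster and the point of $\Omega$. Constants denoted $C_*$ do not depend on $\eps$.

Let $x_\alpha$ be the centers of the closed squares of the grid $h\mathbb Z^2$ that are contained in $\Omega$. The unknowns are $R\in\mathcal R$ and, for each $\alpha$, a point $\xi_\alpha=(\varphi,E,\theta)\in\mathcal B$. We omit the index $\alpha$ when only one cluster is involved. Define
\begin{equation}\label{scales}
m=\frac{h^2f(x_\alpha)}6,\qquad L=\frac{R(x_\alpha)-u_0}{6m},\qquad r=he^{-2\pi L},\qquad y=\frac{x-x_\alpha}r .
\end{equation}
Thus $r$ is exponentially small in $h^{-2}$. We write $\ell=\ell(y)$ and $\Phi_j=\Phi[\varphi_j](y)$. Since $R(x_\alpha)-u_0\ge c_0/2$, we have
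\begin{equation}\label{ml}
m\ell=O(1)\ \text{ in }\Omega,\qquad m\ell\ge c_0/4\ \text{ for }|y|\ge r^{-1/2}.
\end{equation}
For $|y|\le r^{-1/2}$ we have $|x-x_\alpha|\le r^{1/2}$. Consequently, for a function $g$ on $\Omega$,
\begin{equation}\label{holder}
\begin{aligned}
&[g]_{C^{1/4}}=O(1)&&\Longrightarrow&&g(x)-g(x_\alpha)=o(m)\ \text{ for }|y|\le r^{-1/2},\\
&[g]_{C^{1/4}}=o(1)&&\Longrightarrow&&g(x)-g(x_\alpha)=o(m)\ell\ \text{ in }\Omega .
\end{aligned}
\end{equation}

\subsection*{The prey}
Fix $\zeta\in C_c^\infty(B_{1/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/4}$. For $\phi\in X$ define functions on $\Omega$ by
\[
S\phi=r^{-2}\phi(y),\qquad
G\phi=\zeta\Big(\frac{x-x_\alpha}h\Big)\Big(L\int\phi-\Phi[\phi](y)\Big),\qquad
K\phi=S\phi+\Delta G\phi .
\]
The functions $G\phi$ of different clusters have disjoint compact supports in $\Omega$.

\begin{lemma}\label{lem G}
There is $\rho\in C_c^\infty(B_{1/2})$ with $\int\rho=1$ such that, for $\phi$ in a bounded subset of $X$,
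\begin{align}
G\phi&=\zeta\Big(\frac{x-x_\alpha}h\Big)\Big(\frac{\int\phi}{2\pi}\log\frac h{2r+|x-x_\alpha|}+O(1)\Big),\label{G1}\\
G\phi&=L\int\phi-\Phi[\phi](y)+o(1)\ell,\label{G2}\\
K\phi&=h^{-2}\rho\Big(\frac{x-x_\alpha}h\Big)\int\phi+O_{L^2(\Omega)}(r^{1/2}).\label{G3}
\end{align}
\end{lemma}

\begin{proof}
The first formula is \eqref{Phi}. The second is exact for $|x-x_\alpha|\le h/4$. Elsewhere its error is $O(\log(1/h))$, while $\ell\ge ch^{-2}$.

For the third, define $\rho$ by $\Delta(\zeta\log|\cdot|)=2\pi(\delta_0-\rho)$, where $\delta_0$ is the Dirac mass. For $|x-x_\alpha|\ge h/8$, the function $S\phi$ is $O(r)$ in $L^2$, and by \eqref{Phi}
\[
L\int\phi-\Phi[\phi](y)=-\frac{\int\phi}{2\pi}\log\frac{|x-x_\alpha|}h+O(r/h).
\]
By Caccioppoli's inequality, the gradient of the remainder is $O(r/h)$ in $L^2$ on the support of the gradient of the cutoff. Expanding $\Delta G\phi$ gives \eqref{G3}.
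\end{proof}

We define the prey and the six sedentary packs of each cluster by
\begin{equation}\label{uw}
u=R-\sum_\alpha m\sum_{j=1}^6G\varphi_j,\qquad w_i=\frac mu\,S\varphi_i .
\end{equation}
The logarithm in \eqref{G1} lies between $0$ and $2\pi L$ on the support of the cutoff. Hence
\begin{equation}\label{ubounds}
u_0-o(1)\le u\le R+o(1),\qquad\|u-R\|_{L^p}=o(1)\quad(p<\infty).
\end{equation}
In particular $u\ge\omega+\delta/2$ for $h$ small. By \eqref{G2} and the choice of $L$,
\begin{equation}\label{uexp}
u=u_0+m\sum_j\Phi_j+\big(R(x)-R(x_\alpha)\big)-\Sigma+o(m)\ell .
\end{equation}
Here $\Sigma$ is the contribution of the other clusters. It vanishes on $B_{h/2}(x_\alpha)$, and $\Sigma\ge-o(1)$. Using \eqref{ml} and \eqref{holder}, we obtain in particular $u-u_0=O(m\ell)$ in $\Omega$.

\subsection*{The mobile packs}
Each cluster also has six mobile packs, labeled by $g=1,\dots,6$. Put
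\begin{equation}\label{eta}
\eta_i=\delta+m\sum_j\Gamma_{ij}(\theta)\Phi[\varphi_j](0)-m\Lambda E_i,\qquad
M=(u_0\Gamma(\theta))^{1/2},\qquad\tau=M^{-1}\eta .
\end{equation}
Since $\eta=\delta\mathbf 1+O(m)$, the $\tau_g$ are bounded below by a positive constant. The positive numbers $a_g=\tau_g^2$ and $b_{ig}=M_{ig}/\tau_g$ satisfy
\begin{equation}\label{ab}
\sum_gb_{ig}a_g=\eta_i,\qquad\sum_gb_{ig}b_{jg}a_g=u_0\Gamma_{ij}(\theta).
\end{equation}
Let $q_g=\sum_jb_{jg}w_j\in L^2(\Omega)$, and define $\sigma_g>0$ by
\begin{equation}\label{sigma}
\frac1{\sigma_g}=\max_{\psi\in H^1(\Omega)\setminus\{0\}}\frac{\int(u-\omega)\psi^2}{\int|\nabla\psi|^2+q_g\psi^2}.
\end{equation}
The maximizer is unique up to a factor, positive and in $H^2(\Omega)$. We normalize it by $\psi_g(x_\alpha)=1$. It solves
\[
-\Delta\psi_g+q_g\psi_g=\sigma_g(u-\omega)\psi_g,\qquad\partial_\nu\psi_g=0.
\]
The density and mobility of the mobile pack $g$, and its rate of competition with the sedentary pack $i$ of the same cluster, are
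\begin{equation}\label{mobile}
z_g=\sigma_ga_g\psi_g,\qquad d_g'=1/\sigma_g,\qquad\beta_{ig}=b_{ig}/\sigma_g .
\end{equation}
For the moment all other competition rates are zero. By construction, $z_g$ solves its equation in \eqref{model}.

\begin{lemma}\label{lem mobile}
In the whole of $\Omega$ we have
\begin{equation}\label{psiexp}
\psi_g=1+\frac m{u_0}\sum_jb_{jg}\big(\Phi_j-\Phi[\varphi_j](0)\big)+o(m)\ell .
\end{equation}
Moreover, for $h$ small, the total density $Z=\sum_\alpha\sum_gz_g$ satisfies $Z\le C_*\delta$.
\end{lemma}

\begin{proof}
Constant test functions give $\sigma_g=O(m)$. Let $\psi=\psi_g/\max\psi_g$. Then $q_g\psi=mS\phi$, where $\phi=(\psi/u)\sum_jb_{jg}\varphi_j$, extended by zero, is non negative and bounded in $X$. The function $R'=\psi+mG\phi$ satisfies Neumann conditions and
\[
-\Delta R'=\sigma_g(u-\omega)\psi-mK\phi .
\]
By \eqref{G3} the right hand side is $O(h)$ in $L^2$. Since $H^2\subset C^{1/4}$, it follows that $[R']_{C^{1/4}}=O(h)$. Thus, by \eqref{holder} and \eqref{G2},
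\begin{equation}\label{psi0}
\psi-\psi(x_\alpha)=m\big(\Phi[\phi](y)-\Phi[\phi](0)\big)+o(m)\ell .
\end{equation}
In particular $\psi-\psi(x_\alpha)=O(m\ell)$. As also $u-u_0=O(m\ell)$, we get
\begin{equation}\label{phi0}
\phi=\frac{\psi(x_\alpha)}{u_0}\sum_jb_{jg}\varphi_j+O(m\ell)\sum_j\varphi_j .
\end{equation}
Insert this in \eqref{psi0} and use \eqref{Phi}. We find that $\psi$ equals $\psi(x_\alpha)$ times the main terms of \eqref{psiexp}, up to $o(m)\ell$. At a maximum point of $\psi$ this gives $1\le O(1)\psi(x_\alpha)+o(1)$. So $\psi(x_\alpha)$ is bounded away from zero, and \eqref{psiexp} follows.

By \eqref{G1}, $mG\phi\ge-o(1)$ and $mG\phi$ has mean $o(1)$. Since $\osc R'=o(1)$, the mean of $\psi$ is at least $\max\psi-o(1)=1-o(1)$. Integrating the equation of $\psi_g$ and using \eqref{phi0}, we find
\[
\sigma_g\max\psi_g\int_\Omega(u-\omega)\le(1+o(1))\int_\Omega q_g\psi_g=(1+o(1))\frac m{u_0}\sum_jb_{jg}.
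\]
Multiply by $a_g$ and sum over $g$. By \eqref{ubounds} and \eqref{ab}, $\sum_gz_g\le C_*m\delta$. It remains to sum over the clusters.
\end{proof}

\subsection*{The sedentary packs}
We give the sedentary pack $i$ the mobility $d_i=m\Lambda r^2s_i^2$. Define $\hat V_i$, as a function of $y\in\Omega_\alpha=(\Omega-x_\alpha)/r$, by
\begin{equation}\label{Vhat}
\omega-u+\sum_g\beta_{ig}z_g=m\Lambda(\hat V_i-E_i).
\end{equation}
The equation of $w_i$ in \eqref{model} then reads $-s_i^2\Delta_yw_i+\hat V_iw_i=E_iw_i$.

Let $(\hat\varphi_i,\tilde E_i)$ be the ground state of $-s_i^2\Delta+\hat V_i$ in $\Omega_\alpha$, and let $\tilde\varphi_i=u\hat\varphi_i/\int u\hat\varphi_i$. With $\tilde\theta$ as in \eqref{theta}, put $\tilde\xi_\alpha=(\tilde\varphi,\tilde E,\tilde\theta)\in\mathcal C$. If $\tilde\xi_\alpha=\xi_\alpha$, then $w_i$ is a positive multiple of $\hat\varphi_i$ and solves its equation.

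\begin{lemma}\label{lem sed}
$\|\tilde\xi_\alpha-T\xi_\alpha\|=o(1)$.
\end{lemma}

\begin{proof}
We have $\beta_{ig}z_g=b_{ig}a_g\psi_g$. By \eqref{psiexp}, \eqref{ab} and \eqref{eta},
\[
\sum_g\beta_{ig}z_g=\delta-m\Lambda E_i+m\sum_j\Gamma_{ij}(\theta)\Phi_j+o(m)\ell .
\]
Subtract \eqref{uexp}. The term coming from $J$ cancels the logarithmic part of the prey, and we are left with
\[
\hat V_i=V_i+o(1)\ell+\frac{\Sigma-R(x)+R(x_\alpha)}{m\Lambda},
\]
where $V_i$ is defined in \eqref{Vi}. For $|y|\le r^{-1/2}$ the last term is $o(1)$, by \eqref{holder}. For $|y|\ge r^{-1/2}$, by \eqref{ml} and the choice of $\Lambda$, it is at least
\[
-\frac{\osc v+3}{m\Lambda}\ge-\frac\ell{16\pi}.
\]
Since $V_i\ge\ell/(4\pi)-O(1)$, we conclude that $\hat V_i\ge\ell/(8\pi)-O(1)$ in $\Omega_\alpha$, and that $\hat V_i-V_i\to0$ locally uniformly.

Take any sequence $h\to0$, with any choice of clusters and unknowns. Along a subsequence $V_i$ converges locally uniformly. By Lemma \ref{lem gs}(i), the ground states for $\hat V_i$ and for $V_i$ have the same limit. Finally, $u$ is bounded and tends to $u_0$ locally uniformly in $y$, so $\tilde\varphi_i-\hat\varphi_i\to0$ in $X$.
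\end{proof}

\begin{proof}[Proof of Theorem \ref{thm real}]
\textbf{Step 1)} \emph{The equation of the prey.} Let $f_h=\sum_\alpha m\sum_jK\varphi_j$. By \eqref{G3} and \eqref{scales}, $f_h\rightharpoonup f$ weakly in $L^2(\Omega)$, uniformly in the unknowns. In view of \eqref{uw}, the equation of $u$ is equivalent to
\[
-\Delta R=u(\lambda-\mu u)-uZ-f_h,\qquad\partial_\nu R=0 .
\]
Subtracting $-\Delta v=v(\lambda-\mu v)-f$, we can write it as $R=\tilde R$, where
\[
\tilde R=v+\mathcal L^{-1}\big[(\lambda-2\mu v)(u-R)-\mu(u-v)^2-uZ-(f_h-f)\big].
\]
The operator $\mathcal L^{-1}:L^2\to C^{1/4}$ is compact. By \eqref{ubounds} and Lemma \ref{lem mobile},
\[
\|\tilde R-v\|_{C^{1/4}}\le C_*\eps^2+o(1).
\]
Hence $\tilde R\in\mathcal R$ if $\eps$ is small and then $h$ is small.

\textbf{Step 2)} \emph{The fixed point.} Fix such $\eps$ and $h$, with $h$ so small that the error in Lemma \ref{lem sed} is less than $c_1$. Consider
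\[
\mathcal T:(R,(\xi_\alpha))\mapsto(\tilde R,(\tilde\xi_\alpha)),
\]
which maps $\mathcal R\times\prod_\alpha\mathcal B$ into the closed convex set $\mathcal R\times\prod_\alpha\mathcal C$. It is continuous and compact. Indeed, in the variable $x$ all the eigenvalue problems are posed on $\Omega$, their coefficients are bounded and depend continuously on the unknowns in $L^2$, and their principal eigenvalues are simple.

By Lemma \ref{lem sed}, the linear homotopy from $\mathcal T$ to $(R,(\xi_\alpha))\mapsto(v,(T\xi_\alpha))$ has no fixed point with some $\xi_\alpha\in\partial\mathcal B$. By Proposition \ref{prp index} and the product formula, $\mathcal T$ has index $\pm1$. A fixed point of $\mathcal T$ yields a solution $(u,(w_i),(z_g))$ of \eqref{model} in $H^2(\Omega)$. It is classical and positive, and the rates \eqref{mobile} are symmetric.

\textbf{Step 3)} \emph{Making all the rates positive.} Keep $h$ fixed. For each mobile pack add an unknown $z_g^0$, ranging in a large ball of $C(\overline\Omega)$, whose image is $z_g$. The map does not depend on these unknowns, so its index is unchanged.

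Now let $\kappa>0$. In \eqref{sigma} and \eqref{Vhat} replace $\omega$ by $\omega+\kappa W'$, where $W'$ is the sum of the functions $w_i$ and $z_g^0$ of all the packs other than the one under consideration. These terms are $O(\kappa)$ in $L^2(\Omega)$. The principal eigenvalues being simple, the new map is compact and converges uniformly to the old one as $\kappa\to0$. It therefore has a fixed point for $\kappa$ small. This gives a solution of \eqref{model} in which every rate has been increased by $\kappa$, and for which $Z\le2C_*\delta$.

\textbf{Step 4)} \emph{The limit.} By \eqref{ubounds}, $u$ is bounded and $\|u-v\|_{L^p}\le C_*\eps+o(1)$. Each sedentary pack has mass $(1+o(1))m/u_0$, of which all but a fraction $o(1)$ lies in $B_{h/2}(x_\alpha)$. So, as $h\to0$, the sum of the sedentary packs converges weakly to $f/(\omega+\eps^2)$. The mobile packs contribute at most $2C_*\eps^2$. We conclude by letting $\eps\to0$ along a diagonal sequence.
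\end{proof}

\section{The optimal population}\label{sec opt}

\begin{theorem}\label{thm opt}
Let $\Omega\subset\R^2$ be a smooth bounded domain. Then $\sup P=P^*$, the supremum being taken over all $N\ge1$, $d_i>0$, $\beta_{ij}=\beta_{ji}>0$ and all non negative solutions of \eqref{model}. If $\lambda k\le2\mu\omega$, it is attained by a single pack. If $\lambda k>2\mu\omega$, it equals $\lambda^2|\Omega|/(4\mu\omega)>P_1$ and is not attained.
\end{theorem}

\begin{proof}
If $\lambda k\le2\mu\omega$, the constant solution with one pack has $P=P_1=P^*$. Otherwise apply Theorem \ref{thm real} with $v\equiv\lambda/(2\mu)>\omega/k$, for which $f=\lambda^2/(4\mu)$. In both cases Proposition \ref{prp upper} gives the rest.
\end{proof}

In a rectangle the territories can be held in place by symmetry, and no cluster is needed.

\begin{theorem}\label{thm two}
Let $\Omega\subset\R^2$ be a rectangle and $\lambda k>2\mu\omega$. Then the supremum of $P$ over the solutions of \eqref{model} with $N=2$ and $d_1,d_2,\beta_{12}=\beta_{21}>0$ equals $P^*$.
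\end{theorem}

\begin{proof}
The proof of Proposition \ref{prp upper} applies to rectangles, by reflection. For the lower bound let $k=D=1$, and take a constant $v\in(\lambda/(2\mu),\lambda/\mu)$. Then $v>\omega$, $f=v(\lambda-\mu v)>0$ and $\mathcal L$ is invertible.

Divide $\Omega$ into $n^2$ equal rectangles similar to it. Let $h$ be their shorter side, and let $\Omega^h$ be one of them, with center $x_0$. We consider only functions that are even with respect to both axes of $\Omega^h$ and are extended to $\Omega$ by reflection. This class is preserved by $\mathcal L^{-1}$. We repeat the construction of Section \ref{sec exist} with one sedentary and one mobile pack, solving their eigenvalue problems in $\Omega^h$. The changes are the following.

\emph{The limit problem.} Now $\xi=(\varphi,E)$, with $\varphi$ even in both variables, and $T\xi$ is the ground state of $-\Delta+\Phi[\varphi]$. Even functions satisfy $\int y\phi=0$. So by Lemma \ref{lem lin} the fixed point $(Q,E_0)$ is isolated and has index $\pm1$.

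\emph{The parameters.} We take $m=f|\Omega^h|$, $L=(R(x_0)-u_0)/m$ and $u=R-mG\varphi$ in $\Omega^h$. The matrix $\Gamma$ becomes the number $1+\Lambda$. Then \eqref{ml}--\eqref{mobile} hold with a single index and with $\Sigma=0$.

\emph{The mobile pack.} In Lemma \ref{lem mobile} we now have $\sigma=O(1)$. Since $|\Omega^h|=O(h^2)$, it is still true that $\|\Delta R'\|_{L^2(\Omega^h)}=O(h)$. By scaling, the estimate $[R']_{C^{1/4}}\le C\|\Delta R'\|_{L^2}$ holds in $\Omega^h$ with a constant independent of $h$. Thus \eqref{psiexp} holds in $\Omega^h$. In the last part of that proof $\int_{\Omega^h}(u-\omega)\ge|\Omega^h|/C_*$, which gives $z\le C_*\delta$.

Lemma \ref{lem sed} is unchanged, and so are Steps 1, 2 and 4 of the proof of Theorem \ref{thm real}, with $f_h=mK\varphi$ extended by reflection. Step 3 is not needed, since the only rate $\beta_{12}=b/\sigma$ is positive. We obtain solutions with $N=2$ and $P\to|\Omega|v(\lambda-\mu v)/\omega$. It remains to let $v\to\lambda/(2\mu)$.
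\end{proof}

\begin{remark}
A solution in $\Omega$ is also a solution in any cylinder $\Omega\times\Omega'$. Hence $\sup P=P^*$ in all such cylinders, and two packs suffice in every rectangular box of dimension $n\ge2$. By Proposition \ref{prp nec}, this fails for $n=1$ when $\lambda k>2\mu\omega$.
\end{remark}

\end{document}
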